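\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\ej}{\varepsilon_j}
\newcommand{\dej}{\delta_j}
\newcommand{\lj}{\lambda_j}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}
\title{Multiscale homogenization of non-convex \\ energies of convolution-type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study convolution-type energies with $p$-growth, $1<p<+\infty$, interaction length $\e$, and period $\delta$. The kernel is any non-trivial non-negative function with finite $p$-th moment, and the density need not be convex, symmetric, or continuous in the space variables. We prove that the energies $\Gamma$-converge as $\e,\delta\to0$ if and only if a multi-cell formula, which depends only on $\e/\delta$, converges, and we compute its limit in the subcritical, critical, and supercritical regimes. This extends a theorem of Brusca for convex densities. In the supercritical regime the limit is a two-scale minimum problem, which disproves the expected averaging formula even for quadratic energies. Examples show that the two regularity assumptions used to compute the limits cannot be dropped.
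\end{abstract}

\section{Introduction}

Since the work of Bourgain, Brezis, and Mironescu \cite{BBM} and of Ponce \cite{P}, double integrals of difference quotients against concentrating kernels have been a standard approximation of local energies. When the kernels are dilations of a single function one speaks of energies of \emph{convolution-type}. Their variational theory, including homogenization when the period equals the interaction length, is developed in \cite{AABPT}. A second, independent, length scale has been considered for disconnected sets \cite{BST}, for thin films \cite{AT}, and, in the related setting of Gagliardo seminorms, for oscillating coefficients \cite{BMS,BMPS}.

We are concerned with the two-parameter problem studied by Brusca in \cite{Br}. For a bounded open set $\Omega\subset\R^d$ with Lipschitz boundary and $p\in(1,+\infty)$, let
\begin{equation}\label{functionals}
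F_{\e,\delta}(u):=\int_\Omega\int_\Omega\frac1{\e^d}\rho\Bigl(\frac{y-x}\e\Bigr)f\Bigl(\frac x\delta,\frac y\delta,\frac{u(y)-u(x)}\e\Bigr)\,dx\,dy,\qquad u\in L^p(\Omega;\R^m),
\end{equation}
where $f$ is periodic in each of the first two variables, with cell $Q_1=(0,1)^d$. In \cite[Theorem 1.1]{Br} the $\Gamma$-limit as $\e,\delta\to0$ is computed in terms of $\lambda=\lim\e/\delta\in[0,+\infty]$. It is assumed there that $f(x,y,\cdot)$ is convex and that $\rho$ is bounded away from zero near the origin. For $\lambda<+\infty$ it is further assumed that
\begin{equation}\label{H0}\tag{H0}
f(x,\cdot,z)\text{ is continuous},
\end{equation}
and for $\lambda=+\infty$ that one of the following holds:
\begin{gather}
\label{H1}\tag{H1}\rho(\xi)f(x,y,z)=\rho(-\xi)f(x,y,-z),\\
\label{H2}\tag{H2}\rho\notin L^1(\R^d).
\end{gather}
Under these conditions the limit density for $\lambda=+\infty$ is the average
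\[
f_{\rm av}(M):=\int_{\R^d}\rho(\xi)\int_{Q_1}\int_{Q_1}f(x,y,M\xi)\,dx\,dy\,d\xi .
\]
It is observed in \cite{Br} that this formula would be the natural guess in general. An obstruction to proving it is given, and the limit is left undetermined when both \eqref{H1} and \eqref{H2} fail.

Our purpose is to treat \eqref{functionals} without these assumptions. A new effect appears already for the model density $f(x,y,z)=a(x)|z|^2$. If $\rho$ is integrable and $\bar a$ is the mean of $a$, we find that the supercritical density is
\begin{equation}\label{model}
f_{+\infty}(M)=f_{\rm av}(M)-\frac{\bigl|\int_{\R^d}\rho(\xi)M\xi\,d\xi\bigr|^2}{\int_{\R^d}\rho(\xi)\,d\xi}\Bigl[2\bar a-\Bigl(\int_{Q_1}\frac{dx}{a(x)+\bar a}\Bigr)^{-1}\Bigr].
\end{equation}
The term in square brackets is strictly positive unless $a$ is constant.

\smallskip

We now list our assumptions. The kernel $\rho:\R^d\to[0,+\infty]$ is a Borel function with
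\begin{equation}\label{rho}\tag{$\rho$}
0<\int_{\R^d}\rho(\xi)|\xi|^p\,d\xi<+\infty .
\end{equation}
We set $\gamma:=1$ if $\rho\in L^1(\R^d)$ and $\gamma:=0$ otherwise. The density $f:\R^d\times\R^d\times\R^m\to[0,+\infty)$ is a Borel function such that, for some $\alpha,\beta>0$ and all $x,y,z$,
\begin{gather}
\label{Per}\tag{P}f(\cdot,y,z)\text{ and }f(x,\cdot,z)\text{ are $Q_1$-periodic},\\
\label{GC}\tag{GC}\alpha|z|^p\le f(x,y,z)\le\beta(\gamma+|z|^p).
\end{gather}
Changing $f$ on a null set of pairs $(x,y)$ does not affect the energies. For integrable kernels, \eqref{GC} covers multi-well densities after the addition of a constant. In some cases we also require that
\begin{equation}\label{Zc}\tag{Z}
f(x,y,\cdot)\text{ is continuous for all }x,y\in\R^d .
\end{equation}
For $\lambda=0$ we need a trace of $f$ on the diagonal; that is, a Carath\'eodory function $g(x,z)$, periodic in $x$ and with the bounds in \eqref{GC}, such that
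\begin{equation}\label{T}\tag{T}
\lim_{r\to0}\frac1{r^d}\int_{B_r}\int_{Q_1}\sup_{|z|\le R}|f(x,x+\zeta,z)-g(x,z)|\,dx\,d\zeta=0\quad\text{for every }R>0 .
\end{equation}

Let $Q_R:=(0,R)^d$, let $\langle\cdot\rangle$ denote the mean of a periodic function of $x$, and put
\[
D^\lambda_\xi u(x):=\frac{u(x+\lambda\xi)-u(x)}\lambda .
\]
For $M\in\R^{m\times d}$ and $k\in\N=\{1,2,\dots\}$, let $\PP_M(k)$ be the set of $u\in L^p_{\rm loc}(\R^d;\R^m)$ such that $u-Mx$ is $Q_k$-periodic, and let $\PP_M:=\bigcup_k\PP_M(k)$. For $\lambda\in(0,+\infty)$ the \emph{multi-cell formula} is
\begin{equation}\label{cell}
f_\lambda(M):=\inf_{u\in\PP_M}E_\lambda(u),\qquad E_\lambda(u):=\int_{\R^d}\rho(\xi)\bigl\langle f(x,x+\lambda\xi,D^\lambda_\xi u(x))\bigr\rangle\,d\xi .
\end{equation}
For a density $h=h(z)$ we set
\[
\HH[h](M):=\inf_V\int_{\R^d}\rho(\xi)\bigl\langle h(M\xi+V(x+\xi)-V(x))\bigr\rangle\,d\xi ,
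\]
where $V\in L^p_{\rm loc}(\R^d;\R^m)$ is $Q_R$-periodic for some $R>0$. For a periodic local integrand $W(x,M)$ we write the formula of Braides and M\"uller \cite{B85,Mu} as
\[
W_{\rm hom}(M):=\inf\bigl\{\langle W(x,\nabla u)\rangle:u\in\PP_M\cap W^{1,p}_{\rm loc}(\R^d;\R^m)\bigr\}.
\]

\begin{theorem}\label{main}
Assume \eqref{rho}, \eqref{Per}, and \eqref{GC}. Let $\ej,\dej\to0^+$, $\lj:=\ej/\dej$, and $F_j:=F_{\ej,\dej}$. Then $\{F_j\}_j$ $\Gamma$-converges in $L^p(\Omega;\R^m)$ if and only if $\{f_{\lj}\}_j$ converges pointwise to some function $\f$. In this case $\f$ is quasiconvex and
\begin{equation}\label{limit}
\Gamma(L^p)\text{-}\lim_{j\to+\infty}F_j(u)=\begin{cases}\displaystyle\int_\Omega\f(\nabla u)\,dx&\text{if }u\in W^{1,p}(\Omega;\R^m),\\+\infty&\text{otherwise.}\end{cases}
\end{equation}
If $\lj\to\lambda\in[0,+\infty]$, then \eqref{limit} holds with $\f=f_\lambda$ in each of the following cases.
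\begin{itemize}
\item[(i)] $\lambda=0$, and \eqref{Zc} and \eqref{T} hold. Here $f_0:=W_{\rm hom}$, with $W(x,M):=\HH[g(x,\cdot)](M)$.
\item[(ii)] $\lambda\in(0,+\infty)$, and either $\rho\in L^1(\R^d)$ or \eqref{Zc} holds. Here $f_\lambda$ is given by \eqref{cell}.
\item[(iii)] $\lambda=+\infty$, and either $\rho\in L^1(\R^d)$ or \eqref{Zc} holds. Here
\begin{equation}\label{super}
f_{+\infty}(M):=\inf_V\int_{\R^d}\rho(\xi)\Bigl\langle\int_{Q_1}\int_{Q_1}f\bigl(s,t,M\xi+V(x+\xi,t)-V(x,s)\bigr)\,ds\,dt\Bigr\rangle\,d\xi ,
\end{equation}
the infimum being over all $R>0$ and $V\in L^p(Q_R\times Q_1;\R^m)$, extended $Q_R$-periodically in the first variable. If $\rho\notin L^1(\R^d)$, then $f_{+\infty}=\HH[\bar f]$, where $\bar f(z):=\int_{Q_1}\int_{Q_1}f(s,t,z)\,ds\,dt$.
\end{itemize}
\end{theorem}

For convex densities \eqref{Zc} is automatic, so (ii) and (iii) hold with no further assumption. The formulas then reduce to a single cell and contain those of \cite{Br} (Corollary \ref{convex}). It follows that \eqref{H2} characterizes the kernels for which $f_{+\infty}=f_{\rm av}$ for every convex density.

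Condition \eqref{T} follows from convexity and \eqref{H0}, with $g(x,z)=f(x,x,z)$, because convex functions satisfying \eqref{GC} are locally equi-Lipschitz. By the continuity of translations in $L^1$, it also holds for $f=\Psi(a(x),a(y),z)$ with $\Psi$ continuous and $a$ bounded, measurable, and periodic. This includes multi-phase composites; similar coefficients appear, for fractional energies, in \cite{FBS}. Without \eqref{T} statement (i) is false, even for convex densities (Remark \ref{noT}). For non-integrable kernels, (ii) and (iii) are false without \eqref{Zc} (Proposition \ref{noZ}). We make no claim on equi-coerciveness, which is known when $\rho$ is bounded away from zero near the origin \cite{AABPT}.

\smallskip

Convexity is used in \cite{Br} to reduce the problem to one cell and to pass to weak limits there. Neither step is available to us. The period of almost minimizers in \eqref{cell} may exceed $1/\dej$, and the relaxation of a non-convex double integral need not be a double integral \cite{KZ}. We rely on two other tools. The first is a non-local Lipschitz truncation whose constants are independent of $\lambda$ and of the period (Lemma \ref{truncation}). It adapts the maximal-function method of \cite{AF,FMP} and uses an observation of Kinnunen \cite{K}. The second is an averaging argument that transfers a liminf inequality from the unit cube to arbitrarily large periods (Lemma \ref{averaging}). It uses probability measures on translates, in the spirit of Alberti and M\"uller \cite{AM}; for related closure theorems for local integrals see \cite{JS,BDL}.

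In the supercritical case we combine unfolding \cite{CDG} with a random choice of test functions. At fixed interaction length, oscillating double integrals have been studied through two-scale Young measures in \cite{BTZ}, and the formation of microstructure at the scale of the coefficients is shown in \cite{Mi}. The dependence of $V$ on its second variable in \eqref{super} is an effect of the same kind.

\section{Notation and preliminary results}

Assumptions \eqref{rho}, \eqref{Per}, and \eqref{GC} are always in force. Constants $c,C>0$ depend only on $d,m,p,\rho,\alpha,\beta$ and on their subscripts. Cubes are open, with sides parallel to the axes. We fix an even mollifier $\phi\in C^\infty_c(B_1)$ and let $\phi_r:=r^{-d}\phi(\cdot/r)$. For a periodic function $w$ we write $\|w\|:=\langle|w|^p\rangle^{1/p}$. We set
\[
\ell(\xi):=\gamma+|\xi|,\qquad\text{so that }\rho\,\ell^p\in L^1(\R^d).
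\]
We let $F_{\e,\delta}(u,A)$ denote \eqref{functionals} with $A$ in place of $\Omega$ and, for $u$ defined on $\R^d$, we put
\[
G_{\e,\delta}(u,A):=\int_{\R^d}\rho(\xi)\int_Af\Bigl(\frac x\delta,\frac{x+\e\xi}\delta,D^\e_\xi u(x)\Bigr)\,dx\,d\xi\ \ge\ F_{\e,\delta}(u,A).
\]
If $v\in\PP_M(k)$ and $P$ is a cube of side $k\delta$, then
\begin{equation}\label{scaling}
G_{\e,\delta}(\delta v(\cdot/\delta),P)=|P|\,E_{\e/\delta}(v).
\end{equation}
For $u\in\PP_M$, the function $\omega(\xi):=\|D^\lambda_\xi u\|$ is even and subadditive, and $\alpha\int\rho\,\omega^p\le E_\lambda(u)$. Jensen's inequality gives $\omega(\xi)\ge|M\xi|$. As $\{\rho>0\}$ has positive measure, we obtain
\begin{equation}\label{bounds}
c|M|^p\le f_\lambda(M)\le E_\lambda(Mx)\le C(1+|M|^p).
\end{equation}

We refer to \cite{DM} for $\Gamma$-convergence, and use the following classical facts \cite{Da}. Let $\psi$ be continuous with $0\le\psi(M)\le C(1+|M|^p)$. If $\int_{Q_1}\psi(\nabla u)\,dx$ is $L^p$-lower semicontinuous on $W^{1,p}$, then $\psi$ is quasiconvex. If $\psi$ is quasiconvex, then $\psi_{\rm hom}=\psi$ and
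\begin{equation}\label{loclip}
|\psi(M)-\psi(M')|\le C(1+|M|+|M'|)^{p-1}|M-M'| .
\end{equation}

The first lemma replaces the lower bound on $\rho$ near the origin. Its proof is the argument of the Steinhaus theorem. Part (ii) is related to the compactness result of \cite{JW}.

\begin{lemma}\label{subadditive}
Let $\omega:\R^d\to[0,+\infty)$ be measurable, even, and subadditive.
\begin{itemize}
\item[(i)] $\omega(\xi)^p\le C(1+|\xi|)^p\int\rho\,\omega^p$ for every $\xi\in\R^d$.
\item[(ii)] If $\rho\notin L^1(\R^d)$, then for every $\eta>0$ there is $r>0$, independent of $\omega$, such that $\omega(\xi)^p\le\eta\int\rho\,\omega^p$ whenever $|\xi|\le r$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $0\le\kappa\le\rho$ with $0<\int\kappa<+\infty$. There is $r>0$ such that the function $\zeta\mapsto\min\{\kappa(\zeta),\kappa(\zeta+\xi)\}$ has integral at least $\frac12\int\kappa$ for $|\xi|\le r$. Integrating $\omega(\xi)^p\le2^{p-1}(\omega(\zeta)^p+\omega(\zeta+\xi)^p)$ against it, we get
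\[
\omega(\xi)^p\int\kappa\le2^{p+1}\int\rho\,\omega^p\qquad\text{for }|\xi|\le r .
\]
Now (i) follows by subadditivity, and (ii) by choosing $\int\kappa$ large.
\end{proof}

\begin{lemma}\label{truncation}
Let $\lambda>0$, $u\in\PP_M(k)$, and $N\in\N$. There exists $v\in\PP_M(k)$ such that
\[
E_\lambda(v)\le\Bigl(1+\frac CN\Bigr)E_\lambda(u),\qquad|D^\lambda_\xi v(x)|\le C2^N(1+|M|)(1+|\xi|)\quad\text{for all }x,\xi\in\R^d .
\]
\end{lemma}

\begin{proof}
We may assume $E_\lambda(u)<+\infty$. Let $\omega(\xi):=\|D^\lambda_\xi u\|$ and let $u^0$ be a periodic Borel representative of $u-Mx$, so that $\|D^\lambda_\xi u^0\|\le2\omega(\xi)$. Write $u^0=w+\lambda q$ with $w:=u^0*\phi_\lambda$. Then
\[
q=-\int\phi(\zeta)D^\lambda_\zeta u^0\,d\zeta,\qquad\nabla w=-\int D^\lambda_\zeta u^0\otimes\nabla\phi(\zeta)\,d\zeta ,
\]
and Lemma \ref{subadditive}(i) gives $\|q\|^p+\|\nabla w\|^p\le CE_\lambda(u)$. With $\Delta_\xi:=\lambda D^\lambda_\xi$, we have $\Delta_\xi q=D^\lambda_\xi u^0-(D^\lambda_\xi u^0)*\phi_\lambda$ and $\Delta_\xi\nabla w=(D^\lambda_\xi u^0)*(\lambda\nabla\phi_\lambda)$. Hence $\|\Delta_\xi q\|+\|\Delta_\xi\nabla w\|\le C\omega(\xi)$.

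Let $\mathcal M$ be the Hardy--Littlewood maximal operator and $H:=\mathcal M|\nabla w|+|q|$. Since $\mathcal M$ is sublinear and commutes with translations, $|\Delta_\xi H|\le\mathcal M|\Delta_\xi\nabla w|+|\Delta_\xi q|$. The maximal inequality for periodic functions has, by scaling, a constant independent of the period. Therefore
\begin{equation}\label{Hbounds}
\|H\|^p\le CE_\lambda(u),\qquad\|\Delta_\xi H\|+\|\Delta_\xi q\|\le C\omega(\xi).
\end{equation}

Let $L_n:=2^n(1+|M|)$ for $n=1,\dots,N$. By the inequality
\[
|w(x)-w(y)|\le C|x-y|\bigl(\mathcal M|\nabla w|(x)+\mathcal M|\nabla w|(y)\bigr),
\]
$w$ is $CL_n$-Lipschitz on the periodic set $\{H\le L_n\}$. McShane's formula, applied to each component, extends this restriction to a periodic $CL_n$-Lipschitz function $w_n$; we take $w_n:=0$ if the set is empty. With $\theta(t):=\min\{1,(2-t)_+\}$, define
\[
q_n:=\theta(H/L_n)\,q,\qquad v_n:=Mx+w_n+\lambda q_n .
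\]
Since $|q_n|\le2L_n$, each $v_n$ satisfies the required pointwise bound. Moreover $|q|\le2L_n$ wherever $\theta(H/L_n)\ne0$, so that
\begin{equation}\label{qn}
|\Delta_\xi q_n|\le\min\bigl\{4L_n,\ |\Delta_\xi q|+2|\Delta_\xi H|\bigr\}.
\end{equation}

Fix $x,\xi$ and let $a\le b$ be the two numbers $H(x)$, $H(x+\lambda\xi)$. If $b\le L_n$, then $D^\lambda_\xi v_n(x)=D^\lambda_\xi u(x)$. If $b>L_n$, we use
\[
f(x,x+\lambda\xi,D^\lambda_\xi v_n(x))\le C\bigl(L_n^p\ell(\xi)^p+|\Delta_\xi q_n(x)|^p\bigr).
\]
We have $\sum_{L_n<b}L_n^p\le Cb^p$, and we claim that
\[
\sum_{L_n<b}|\Delta_\xi q_n(x)|^p\le C\bigl(|\Delta_\xi q(x)|^p+|\Delta_\xi H(x)|^p\bigr).
\]
If $b>2a$, this follows from the first bound in \eqref{qn}, because $b\le2|\Delta_\xi H(x)|$. If $b\le2a$, a non-zero term requires $b/4\le a/2<L_n<b$. There are at most two such terms, and we use the second bound in \eqref{qn}. Integrating in $x$ and $\xi$ and using \eqref{Hbounds}, we obtain
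\[
\sum_{n=1}^N\bigl(E_\lambda(v_n)-E_\lambda(u)\bigr)\le C\int_{\R^d}\rho(\xi)\bigl(\|H\|^p\ell(\xi)^p+\omega(\xi)^p\bigr)\,d\xi\le CE_\lambda(u).
\]
Hence one of the functions $v_n$ has the required energy.
\end{proof}

If $\rho$ is not integrable, the bound in Lemma \ref{truncation} does not dominate the energy near $\xi=0$. The next lemma improves it. Under \eqref{Zc} we set
\[
\osc_{R,\tau}(x,y):=\sup\bigl\{|f(x,y,z)-f(x,y,z')|:|z|,|z'|\le R,\ |z-z'|\le\tau\bigr\},
\]
which tends to $0$ in $L^1(Q_1\times Q_1)$ as $\tau\to0$.

\begin{lemma}\label{tame}
Let $\{\lj\}_j\subset(0,+\infty)$. Assume that $\rho\in L^1(\R^d)$; or that \eqref{Zc} holds and $\inf_j\lj>0$; or that \eqref{Zc} and \eqref{T} hold and $\lj\to0$. For every $M$ and $\eta>0$ there exist $L>0$, a subsequence, and $v_j\in\PP_M$ such that
\[
E_{\lj}(v_j)\le f_{\lj}(M)+\eta,\qquad|D^{\lj}_\xi v_j(x)|\le L\ell(\xi)\quad\text{for all }x,\xi\in\R^d .
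\]
\end{lemma}

\begin{proof}
By Lemma \ref{truncation} and \eqref{bounds}, there are $L_0\ge1$ and $u_j\in\PP_M$ with $E_{\lj}(u_j)\le f_{\lj}(M)+\eta/4$ and $|D^{\lj}_\xi u_j|\le L_0(1+|\xi|)$. This settles the integrable case, so let $\gamma=0$. For every $R>0$,
\begin{equation}\label{equi}
\lim_{\tau\to0}\limsup_{j\to+\infty}\int_{B_R}\int_{Q_1}\osc_{R,\tau}(x,x+\lj\xi)\,dx\,d\xi=0 .
\end{equation}
Indeed, by \eqref{Per} the integral is at most $(2R+2/\lj)^d\int_{Q_1}\int_{Q_1}\osc_{R,\tau}$, which suffices if $\inf_j\lj>0$. If $\lj\to0$, we use \eqref{T} to replace $f$ by $g$.

The functions $\omega_j(\xi):=\|D^{\lj}_\xi u_j\|$ satisfy $|\omega_j(\xi)-\omega_j(\xi')|\le\omega_j(\xi-\xi')$, so they are equicontinuous by Lemma \ref{subadditive}(ii). A subsequence converges pointwise to some $\omega$, and $\int\rho\,\omega^p<+\infty$ by Fatou's lemma. Choose $r\in(0,1)$ such that the annulus $S:=\{r\le|\xi|\le1/r\}$ satisfies $\beta\int_{\R^d\setminus S}\rho\,\omega^p\le\eta/4$.

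For $\sigma\in(0,1)$ let $v_j:=u_j*\phi_{\sigma\lj}$. This function is Lipschitz with constant $L:=CL_0/\sigma$, and $\|D^{\lj}_\xi v_j\|\le\min\{\omega_j(\xi),L|\xi|\}$. By dominated convergence, the contribution of $\xi\notin S$ to $E_{\lj}(v_j)$ has upper limit at most $\eta/4$, whatever $\sigma$ is.

For $\xi\in S$, both $|D^{\lj}_\xi u_j|$ and $|D^{\lj}_\xi v_j|$ are bounded by $R:=L_0(1+1/r)$, and $\|D^{\lj}_\xi(v_j-u_j)\|\le2\sup_{B_\sigma}\omega_j$. By Chebyshev's inequality, the contributions of $S$ to $E_{\lj}(v_j)$ and $E_{\lj}(u_j)$ differ by at most
\[
\int_S\rho(\xi)\Bigl(\int_{Q_1}\osc_{R,\tau}(x,x+\lj\xi)\,dx+C_R\,\tau^{-p}\sup_{B_\sigma}\omega_j^p\Bigr)d\xi .
\]
Here $\rho\in L^1(S)$ and $\osc_{R,\tau}\le C_R$. Choosing first $\tau$ by \eqref{equi} and then $\sigma$ by Lemma \ref{subadditive}(ii), we make the upper limit of this quantity at most $\eta/4$. The conclusion holds for all large $j$.
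\end{proof}

\section{Asymptotic analysis of the cell problems}

We first relate the $\Gamma$-limits of $\{F_j\}_j$ to the limits of $\{f_{\lj}\}_j$, and then compute the latter. Given $\ej\to0^+$ and $\dej>0$, we write $\lj:=\ej/\dej$, $F_j:=F_{\ej,\dej}$, $G_j:=G_{\ej,\dej}$, and
\[
\f_j(M,r):=\inf\{E_{\lj}(v):v\in\PP_M(k),\ k\dej\le r\}\ \ge\ f_{\lj}(M).
\]
We need two cut-off lemmas. The first uses De Giorgi's slicing argument.

\begin{lemma}\label{slicing}
Let $\dej\to0$, let $P$ be a cube of side $r$, and let $u_j\to u$ in $L^p(P;\R^m)$. For every affine function $a$ with gradient $M$ and every $N\in\N$ we have, as $j\to+\infty$,
\[
\f_j(M,2r)\le\Bigl(1+\frac CN\Bigr)\frac{F_j(u_j,P)}{r^d}+\frac CN(1+|M|^p)+\frac{CN^{2p}}{r^{d+p}}\int_P|u-a|^p\,dx+o(1).
\]
\end{lemma}

\begin{proof}
Let $s:=r/(20N^2)$, $t(x):={\rm dist}(x,\R^d\setminus P)/s$, and $\theta_n:=\min\{1,(t-3n)_+\}$ for $n=1,\dots,N$. Let $P_j\supseteq P$ be a cube of side $\dej\lceil r/\dej\rceil$. Define $v_{j,n}$ by letting $v_{j,n}-a$ be the $P_j$-periodic extension of $\theta_n(u_j-a)$. By \eqref{scaling}, $\f_j(M,2r)\le r^{-d}G_j(v_{j,n},P_j)$ for large $j$.

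If $|\xi|\ge s/\ej$, then $\|D^{\ej}_\xi v_{j,n}\|\le(|M|+2\|v_{j,n}-a\|/s)|\xi|$, so these $\xi$ contribute $o(1)$. Let $|\xi|<s/\ej$ and $x\in P_j$. Then $D^{\ej}_\xi v_{j,n}(x)$ equals $M\xi$ if $t(x)\le3n-1$, and equals $D^{\ej}_\xi u_j(x)$ if $t(x)\ge3n+2$. In the remaining layer $x+\ej\xi\in P$ and
\[
|D^{\ej}_\xi v_{j,n}(x)|\le|M||\xi|+|D^{\ej}_\xi u_j(x)|+s^{-1}|\xi|\,|(u_j-a)(x+\ej\xi)| .
\]
The $N$ layers are disjoint, and $|P_j\cap\{t<3N+2\}|\le Cr^d/N+o(1)$. We conclude by using \eqref{GC} and averaging over $n$.
\end{proof}

\begin{lemma}\label{patching}
Let $A$ be bounded and open, let $P_1,\dots,P_n\subseteq A$ be disjoint cubes, and let $u:\R^d\to\R^m$ be Lipschitz with $\nabla u=M_i$ on $P_i$. Let $w_{i,j}$ be periodic functions such that, as $j\to+\infty$, their periods tend to $0$, $w_{i,j}\to0$ uniformly, and $\int\rho(\xi)\|D^{\ej}_\xi w_{i,j}\|^p\,d\xi$ stays bounded. For every $\eta>0$ there exist $u_j\to u$ uniformly with
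\[
\limsup_jG_j(u_j,A)\le\sum_{i=1}^n\limsup_jG_j(M_ix+w_{i,j},P_i)+C(1+\Lip(u)^p)\Bigl|A\setminus\bigcup_{i=1}^nP_i\Bigr|+\eta .
\]
If $A=Q_k$, the functions $u_j-u$ can be taken $Q_k$-periodic.
\end{lemma}

\begin{proof}
Take cubes $P_i'\Subset P_i$ and $\theta_i\in C^\infty_c(P_i;[0,1])$ equal to $1$ near $\overline{P_i'}$. Set $u_j:=u+\sum_i\theta_iw_{i,j}$, extending the sum periodically if $A=Q_k$. Fix $s>0$ smaller than the distances from $P_i'$ to $\{\theta_i\ne1\}$ and from ${\rm supp}\,\theta_i$ to $\partial A$. As in the previous proof, the range $|\xi|\ge s/\ej$ contributes $o(1)$. For the other $\xi$ we have $D^{\ej}_\xi u_j=M_i\xi+D^{\ej}_\xi w_{i,j}$ on $P_i'$, and
\[
|D^{\ej}_\xi u_j|\le(\Lip(u)+o(1))|\xi|+\sum_i\theta_i|D^{\ej}_\xi w_{i,j}|\quad\text{on }A .
\]
As the periods vanish, $\int_{P_i\setminus P_i'}|D^{\ej}_\xi w_{i,j}|^p\,dx\le(|P_i\setminus P_i'|+o(1))\|D^{\ej}_\xi w_{i,j}\|^p$ uniformly in $\xi$. It remains to choose $|P_i\setminus P_i'|$ small.
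\end{proof}

For kernels bounded away from zero near the origin, the compactness part of the next statement is contained in \cite[Theorem 5.1]{AABPT}. We give a proof under \eqref{rho} by the blow-up method of \cite{FM}.

\begin{proposition}\label{compactness}
Let $\dej\to0$. There exist a subsequence and a quasiconvex $\psi$, with $c|M|^p\le\psi(M)\le C(1+|M|^p)$, such that $\limsup_jf_{\lj}\le\psi$ and the following holds. For every bounded Lipschitz open set $A$, the functionals $F_j(\cdot,A)$ $\Gamma$-converge to $\int_A\psi(\nabla u)\,dx$ on $W^{1,p}(A;\R^m)$ and to $+\infty$ elsewhere.
\end{proposition}

\begin{proof}
Pass to a subsequence along which $\f_j(M,1/n)$ converges for all rational matrices $M$ and all $n\in\N$. Since $\f_j(M,\cdot)$ is non-increasing, we may define
\[
\psi(M):=\lim_{r\to0}\limsup_j\f_j(M,r)\ \ge\ \limsup_jf_{\lj}(M).
\]
The growth bounds follow from \eqref{bounds}.

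\smallskip
\emph{Upper bound for piecewise affine functions.} Fix $M$ and $\eta>0$. A diagonal argument and Lemma \ref{truncation} provide $L>0$ and $v_j\in\PP_M(k_j)$ with
\[
k_j\dej\to0,\qquad v_j(0)=0,\qquad|D^{\lj}_\xi v_j|\le L(1+|\xi|),\qquad\limsup_jE_{\lj}(v_j)\le\psi(M)+\eta .
\]
The functions $w_j:=\dej v_j(\cdot/\dej)-Mx$ are bounded by $C_{L,M}(\ej+k_j\dej)$, so they are admissible in Lemma \ref{patching}. By \eqref{scaling}, $\limsup_jG_j(Mx+w_j,P)\le|P|(\psi(M)+\eta)$ for every cube $P$. Let $u$ be piecewise affine. Filling its pieces with cubes up to small measure, we get from Lemma \ref{patching} that
\begin{equation}\label{limsup}
\Gamma\text{-}\limsup_jF_j(u,A)\le\int_A\psi(\nabla u)\,dx .
\end{equation}

\emph{Continuity of $\psi$.} Use \eqref{limsup} for $u=M'x$ on $Q_r$, apply Lemma \ref{slicing} with $a=Mx$, and let $r\to0$. This gives
\[
\psi(M)\le\Bigl(1+\frac CN\Bigr)\psi(M')+\frac CN(1+|M|^p)+CN^{2p}|M-M'|^p
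\]
for all $M,M',N$. Hence $\psi$ is continuous, and \eqref{limsup} extends to $W^{1,p}(A;\R^m)$ by density. For the same reason, the function defined like $\psi$ along any further subsequence is continuous. It agrees with $\psi$ on rational matrices, and therefore everywhere.

\smallskip
\emph{Lower bound.} Let $u_j\to u$ in $L^p(A;\R^m)$. By the last observation we may pass to subsequences, and we assume that $F_j(u_j,A)$ has a finite limit. For each $\xi$, $D^{\ej}_\xi u_j\to\partial_\xi u$ in distributions on $A$. By \eqref{GC} and Fatou's lemma, $\partial_\xi u\in L^p(A;\R^m)$ for a.e.\ $\xi\in\{\rho>0\}$. These directions span $\R^d$, so $u\in W^{1,p}(A;\R^m)$.

Let $\mu_j$ be the measure on $A$ whose density is obtained by integrating the integrand of $F_j(u_j,A)$ in $y$. We may assume that $\mu_j$ converges weakly$^*$ to some $\mu$. Then $\limsup_jF_j(u_j,P)\le\mu(\overline P)$ for all cubes $P\Subset A$. For a.e.\ $x_0\in A$, the cubes $P_r$ of centre $x_0$ and side $r$ satisfy
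\[
\frac{\mu(\overline{P_r})}{r^d}\to\frac{d\mu}{dx}(x_0),\qquad\frac1{r^{d+p}}\int_{P_r}|u(x)-u(x_0)-\nabla u(x_0)(x-x_0)|^p\,dx\to0
\]
as $r\to0$. In Lemma \ref{slicing} we let $j\to+\infty$, then $r\to0$, then $N\to+\infty$, and obtain $\psi(\nabla u(x_0))\le\frac{d\mu}{dx}(x_0)$. Thus $\int_A\psi(\nabla u)\,dx\le\mu(A)\le\lim_jF_j(u_j,A)$.

Finally, $\psi$ is quasiconvex because $\Gamma$-limits are lower semicontinuous.
\end{proof}

The function $\psi$ only involves periods that are small compared with $1/\dej$. The next lemma will show that larger periods do not lower the energy.

\begin{lemma}\label{averaging}
Let $W(x,M)$ be a Carath\'eodory function, $Q_1$-periodic in $x$, with $0\le W\le C(1+|M|^p)$. Assume either that $\dej=1$ for all $j$, or that $\dej\to0$ and $W$ is independent of $x$. Let $u_j-Mx$ be $Q_{k_j\dej}$-periodic, with $k_j\in\N$ and $|D^{\ej}_\xi u_j|\le L(1+|\xi|)$. Suppose that
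\begin{equation}\label{localliminf}
\liminf_jF_j(v_j,Q_1)\ge\Phi(v):=\int_{Q_1}W(x,\nabla v)\,dx
\end{equation}
whenever, along a subsequence, functions of the form $v_j=u_j(\cdot+y_j)-u_j(y_j)$ converge locally uniformly to $v$. Then
\[
\liminf_j\frac{G_j(u_j,Q_{k_j\dej})}{(k_j\dej)^d}\ge W_{\rm hom}(M).
\]
\end{lemma}

\begin{proof}
We may assume that the lower limit is a limit and that $\ej\le1$. Let $R_j:=\dej\lceil1/\dej\rceil$. Then $R_j\ge1$, $R_j\to1$, and $u_j-Mx$ is $Q_{k_jR_j}$-periodic. For $i\in\{0,\dots,k_j-1\}^d$ set
\[
v_{j,i}:=u_j(\cdot+R_ji)-u_j(R_ji),\qquad e_{j,i}:=F_j(v_{j,i},Q_1).
\]
The cubes $R_ji+Q_1$ are disjoint and $R_ji\in\dej\Z^d$. By \eqref{Per},
\begin{equation}\label{tiles}
\frac{G_j(u_j,Q_{k_j\dej})}{(k_j\dej)^d}=\frac{G_j(u_j,Q_{k_jR_j})}{(k_jR_j)^d}\ge\frac1{(k_jR_j)^d}\sum_ie_{j,i}.
\end{equation}
The function $v_{j,i}*\phi_{\ej}$ differs from $v_{j,i}$ by at most $2L\ej$. It belongs to
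\[
\mathcal K:=\{v:\R^d\to\R^m:\ |v(0)|+\Lip(v)\le CL\},
\]
which is a compact metrizable space under locally uniform convergence. Let $\nu_j$ be the law of $(v_{j,i}*\phi_{\ej},e_{j,i})\in\mathcal K\times[0,+\infty]$ when $i$ is chosen uniformly at random. Up to a subsequence, $\nu_j$ converges weakly to a probability measure $\nu$. Every point $(v,e)$ in the support of $\nu$ is a limit of points in the supports of the $\nu_j$, so that $e\ge\Phi(v)$ by \eqref{localliminf}.

For $\sigma>0$ the map $v\mapsto\Phi(v*\phi_\sigma)$ is continuous on $\mathcal K$, and it converges pointwise and boundedly to $\Phi$ as $\sigma\to0$. Therefore
\begin{equation}\label{chain}
\liminf_j\int e\,d\nu_j\ge\int e\,d\nu\ge\int\Phi(v)\,d\nu=\lim_{\sigma\to0}\lim_j\int\Phi(v*\phi_\sigma)\,d\nu_j .
\end{equation}
The function $\hat u_j:=u_j*\phi_{\ej}*\phi_\sigma$ is $CL$-Lipschitz and $\hat u_j-Mx$ is $Q_{k_jR_j}$-periodic. The cubes $R_ji+Q_1$ cover a fraction $R_j^{-d}$ of the period cell, so that
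\[
\int\Phi(v*\phi_\sigma)\,d\nu_j=\langle W(x,\nabla\hat u_j)\rangle+o(1)\ge W_{\rm hom}(M)+o(1).
\]
In the last step the period is an integer if $\dej=1$; if $W$ is independent of $x$, it becomes one after a dilation. Together with \eqref{tiles} and \eqref{chain}, this proves the lemma.
\end{proof}

\begin{proposition}\label{identification}
Along the subsequence in Proposition \ref{compactness}, $f_{\lj}\to\psi$ pointwise.
\end{proposition}

\begin{proof}
Fix $M$ and $\eta>0$. Lemma \ref{truncation} gives $L>0$ and $v_j\in\PP_M$ with $E_{\lj}(v_j)\le f_{\lj}(M)+\eta$ and $|D^{\lj}_\xi v_j|\le L(1+|\xi|)$. We apply Lemma \ref{averaging} to $u_j:=\dej v_j(\cdot/\dej)$ and $W=\psi$; condition \eqref{localliminf} is the $\Gamma$-liminf inequality on $Q_1$. By \eqref{scaling}, $\liminf_jf_{\lj}(M)+\eta\ge\psi_{\rm hom}(M)=\psi(M)$. The converse inequality is part of Proposition \ref{compactness}.
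\end{proof}

\begin{remark}\label{homogeneous}
Taking $\lj$ constant, we see that each $f_\lambda$, $\lambda\in(0,+\infty)$, is quasiconvex. Hence it satisfies \eqref{loclip} uniformly in $\lambda$.

If $f=h(z)$, the functionals do not depend on $\delta$, and we denote them by $F^h_\e$ and $G^h_\e$. By Proposition \ref{identification}, the corresponding $f_\lambda$ is then independent of $\lambda$. The substitution $u=Mx+\lambda V(\cdot/\lambda)$ shows that $\HH[h]=\inf_\lambda f_\lambda$. Thus $f_\lambda=\HH[h]$ for every $\lambda$, and $F^h_\e(\cdot,A)$ $\Gamma$-converges to $\int_A\HH[h](\nabla u)\,dx$.
\end{remark}

The next three subsections prove the following statement.

\begin{proposition}\label{regimes}
Let $\lj\to\lambda\in[0,+\infty]$. In each of the cases (i)--(iii) of Theorem \ref{main}, $f_{\lj}(M)\to f_\lambda(M)$ for every $M\in\R^{m\times d}$. In case (iii), $f_{+\infty}=\HH[\bar f]$ if $\rho\notin L^1(\R^d)$.
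\end{proposition}

We fix $M$. Whenever Lemma \ref{tame} is used to estimate an upper or lower limit, it is applied to a subsequence that realizes this limit.

\subsection{The subcritical case, $\lambda=0$}

Write $g_x:=g(x,\cdot)$. On continuous densities satisfying \eqref{GC}, with locally uniform convergence, the map $h\mapsto\HH[h](M)$ is an infimum of continuous maps, and so it is Borel. Together with Remark \ref{homogeneous}, this shows that $W(x,M)=\HH[g_x](M)$ is a Carath\'eodory function that satisfies \eqref{loclip} uniformly in $x$. Set
\[
\Lambda_L(x,s):=\int_{\R^d}\rho(\xi)\sup_{|z|\le L\ell(\xi)}|g(x,z)-g(s,z)|\,d\xi\le C_L .
\]
We apply Lebesgue's differentiation theorem to $x\mapsto g_x\in C(\overline{B_R})$, $R\in\N$, and dominated convergence in $\xi$. For a.e.\ $s$ and all $L$, this gives
\begin{equation}\label{lebesgue}
\frac1{|P|}\int_P\Lambda_L(x,s)\,dx\to0\quad\text{as the cube $P\ni s$ shrinks to $s$.}
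\end{equation}
By \eqref{T}, the functions $\xi\mapsto\int_{Q_1}\sup_{|z|\le L\ell(\xi)}|f(x,x+\lj\xi,z)-g(x,z)|\,dx$ tend to $0$ locally in measure. They are bounded by $C_L\ell^p$. Consequently, if $|D^{\lj}_\xi v_j|\le L\ell(\xi)$, then for every cube $P$ and every $s$,
\begin{equation}\label{freeze}
|F_{\lj,1}(v_j,P)-F^{g_s}_{\lj}(v_j,P)|\le\int_P\Lambda_L(x,s)\,dx+o(1),
\end{equation}
and the same holds with $G$ in place of $F$.

\subsubsection{Lower bound}

Given $\eta>0$, let $u_j\in\PP_M$ and $L$ be provided by Lemma \ref{tame}. We check \eqref{localliminf} with $\ej=\lj$ and $\dej=1$. Let $v_j\to v$ be as in that condition; in particular $v$ is Lipschitz. By \eqref{freeze} and Remark \ref{homogeneous},
\[
\liminf_jF_{\lj,1}(v_j,P)\ge\int_P\bigl(W(s,\nabla v(x))-\Lambda_L(x,s)\bigr)\,dx
\]
for every cube $P$ and $s\in P$. We average over $s\in P$ and sum over a dyadic partition of $Q_1$. If $P(s)$ is the cube of the partition that contains $s$, we get
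\[
\liminf_jF_{\lj,1}(v_j,Q_1)\ge\int_{Q_1}\frac1{|P(s)|}\int_{P(s)}\bigl(W(s,\nabla v(x))-\Lambda_L(x,s)\bigr)\,dx\,ds .
\]
By \eqref{loclip}, \eqref{lebesgue}, and bounded convergence, the right-hand side tends to $\int_{Q_1}W(s,\nabla v(s))\,ds$ as the partition is refined. Lemma \ref{averaging} now yields $\liminf_jf_{\lj}(M)+\eta\ge W_{\rm hom}(M)$.

\subsubsection{Upper bound}

Let $u\in\PP_M(k)$ be continuous and piecewise affine, and let $\eta>0$. For a.e.\ $s\in Q_k$ put $M_s:=\nabla u(s)$. We apply Lemma \ref{tame} to the density $g_s$ with the constant ratio $1$. By Remark \ref{homogeneous}, it gives $L_s>0$ and a periodic function $V_s$ such that
\[
|M_s\xi+D^1_\xi V_s|\le L_s\ell(\xi),\qquad\int_{\R^d}\rho(\xi)\langle g_s(M_s\xi+D^1_\xi V_s)\rangle\,d\xi\le W(s,M_s)+\eta .
\]
Since $V_s$ is bounded, the functions $w_{s,j}:=\lj V_s(\cdot/\lj)$ are admissible in Lemma \ref{patching}. Suppose that $s$ satisfies \eqref{lebesgue} and is a Lebesgue point of $W(\cdot,\nabla u)$. On every sufficiently small cube $P$ centred at $s$ we have $\nabla u=M_s$ and, by \eqref{freeze},
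\[
\limsup_jG_{\lj,1}(M_sx+w_{s,j},P)\le|P|\bigl(W(s,M_s)+2\eta\bigr)\le\int_P\bigl(W(x,\nabla u)+3\eta\bigr)\,dx .
\]
By Vitali's covering theorem, finitely many disjoint such cubes cover $Q_k$ up to a set of arbitrarily small measure. The periodic version of Lemma \ref{patching} then provides competitors in $\PP_M(k)$, and as $\eta\to0$ we obtain $\limsup_jf_{\lj}(M)\le\langle W(x,\nabla u)\rangle$. By the density of piecewise affine functions, $\limsup_jf_{\lj}(M)\le W_{\rm hom}(M)$.

\subsection{The critical case, $\lambda\in(0,+\infty)$}

A change in $\lambda$ can be transferred to the kernel, so that no continuity in the space variables is needed. We write $\|\kappa\|_*:=\int_{\R^d}|\kappa|\,\ell^p\,d\xi$.

\begin{lemma}\label{dilation}
Assume that $\rho\in L^1(\R^d)$ or that \eqref{Zc} holds. If $\inf_j\lj>0$ and $\lj'/\lj\to1$, then $f_{\lj'}(M)-f_{\lj}(M)\to0$.
\end{lemma}

\begin{proof}
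Let $\tau_j:=\lj'/\lj$ and $\rho_j:=\tau_j^{-d}\rho(\cdot/\tau_j)$. By the continuity of dilations in $L^1(\ell^pd\xi)$, $\|\rho_j-\rho\|_*\to0$. Given $\eta>0$, take $v_j$ and $L$ from Lemma \ref{tame}. Then $\tau_jv_j\in\PP_{\tau_jM}$ and $D^{\lj'}_\xi(\tau_jv_j)=D^{\lj}_{\tau_j\xi}v_j$. Hence
\[
f_{\lj'}(\tau_jM)\le\int_{\R^d}\rho_j(\xi)\bigl\langle f(x,x+\lj\xi,D^{\lj}_\xi v_j)\bigr\rangle\,d\xi\le f_{\lj}(M)+\eta+C_L\|\rho_j-\rho\|_* .
\]
By \eqref{loclip}, $\limsup_j(f_{\lj'}(M)-f_{\lj}(M))\le0$. We conclude by exchanging the two sequences.
\end{proof}

The critical case follows by taking $\lj'=\lambda$.

\subsection{The supercritical case, $\lambda=+\infty$}

For $V$ as in \eqref{super}, let $U(x,s):=Mx+V(x,s)$, let $E_\infty(U)$ be the integral in \eqref{super}, and set
\[
\omega_U(\xi):=\Bigl\langle\int_{Q_1}\int_{Q_1}|U(x+\xi,t)-U(x,s)|^p\,ds\,dt\Bigr\rangle^{1/p}.
\]
This function is even and subadditive, and $\omega_U(\xi)\le K(1+|\xi|)$ for some $K$ depending on $U$.

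For a non-negative $\kappa\in C_c(\R^d)$, let $E^\kappa_\lambda$ denote $E_\lambda$ with kernel $\kappa$. Splitting $\R^d$ into unit cubes and using \eqref{Per}, we have for $u\in\PP_M(k)$
\begin{equation}\label{unfold}
E^\kappa_\lambda(u)=\frac1{(k\lambda)^d}\sum_{i\in I_k}\sum_{n\in\Z^d}\int_{Q_1}\int_{Q_1}\kappa\Bigl(\frac{n+t-i-s}\lambda\Bigr)f\Bigl(s,t,\frac{u(n+t)-u(i+s)}\lambda\Bigr)\,ds\,dt,
\end{equation}
where $I_k:=\{0,\dots,k-1\}^d$. For $U$ with period $R$ we also define
\[
\widetilde E^\kappa_\lambda(U):=\frac1{R^d}\int_{Q_R}\int_{\R^d}\int_{Q_1}\int_{Q_1}\kappa\Bigl(\frac{\lfloor\lambda y\rfloor+t-\lfloor\lambda x\rfloor-s}\lambda\Bigr)f\bigl(s,t,U(y,t)-U(x,s)\bigr)\,ds\,dt\,dy\,dx .
\]
The argument of $\kappa$ differs from $y-x$ by at most $2\sqrt d/\lambda$. Hence, if $\rho\in L^1(\R^d)$,
\begin{equation}\label{compare}
|\widetilde E^\kappa_{\lj}(U)-E_\infty(U)|\le C_K\|\rho-\kappa\|_*+o(1)\quad\text{as }j\to+\infty,
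\end{equation}
uniformly over all $R$ and all $U$ with $\omega_U(\xi)\le K(1+|\xi|)$.

\subsubsection{Lower bound for integrable kernels}

Given $\eta>0$, take $v_j\in\PP_M(k_j)$ and $L$ from Lemma \ref{tame}, and set
\[
U_j(x,s):=\frac{v_j(\lfloor\lj x\rfloor+s)}{\lj}.
\]
Then $U_j-Mx$ is $Q_{k_j/\lj}$-periodic in $x$, and $\omega_{U_j}(\xi)\le CL(1+|\xi|)$ once $\lj\ge1$. By \eqref{unfold}, $E^\kappa_{\lj}(v_j)=\widetilde E^\kappa_{\lj}(U_j)$. Also $|E^\kappa_{\lj}(v_j)-E_{\lj}(v_j)|\le C_L\|\rho-\kappa\|_*$, so \eqref{compare} gives
\[
f_{+\infty}(M)\le E_\infty(U_j)\le f_{\lj}(M)+\eta+C_L\|\rho-\kappa\|_*+o(1).
\]
Letting $j\to+\infty$, then $\|\rho-\kappa\|_*\to0$, then $\eta\to0$, we obtain $f_{+\infty}(M)\le\liminf_jf_{\lj}(M)$.

\subsubsection{Upper bound for integrable kernels}

Fix a Borel function $U=Mx+V$ with period $R$. By Lemma \ref{dilation} we may replace $\lj$ by $\lceil\lj R\rceil/R$, and so assume that $k_j:=\lj R$ is an integer. For fixed $j$, let $X_i$, $i\in I_{k_j}$, be independent random points, with $X_i$ uniformly distributed in $(i+Q_1)/\lj$. Put $X_{i+k_jn}:=X_i+Rn$ for $n\in\Z^d$, and define
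\[
u_j(i+s):=\lj U(X_i,s),\qquad i\in\Z^d,\ s\in Q_1 .
\]
For $\lj\ge1$ we have $|u_j(i+s)-M(i+s)|/\lj\le|V(X_i,s)|+\sqrt d\,|M|$. Hence $u_j\in\PP_M(k_j)$ almost surely, and $\mathbb E\|D^{\lj}_\xi u_j\|^p\le C_U(1+|\xi|)^p$.

Let $\kappa\ge0$ be continuous with compact support in $\R^d\setminus R\Z^d$. For large $j$, the terms of \eqref{unfold} with $n-i\in k_j\Z^d$ vanish. In all other terms $X_i$ and $X_n$ are independent. Therefore $\mathbb E\,E^\kappa_{\lj}(u_j)=\widetilde E^\kappa_{\lj}(U)$, and by \eqref{compare}
\[
f_{\lj}(M)\le\mathbb E\,E_{\lj}(u_j)\le E_\infty(U)+C_U\|\rho-\kappa\|_*+o(1).
\]
Such kernels $\kappa$ approximate $\rho$ in $\|\cdot\|_*$. As $U$ is arbitrary, $\limsup_jf_{\lj}(M)\le f_{+\infty}(M)$.

\subsubsection{Non-integrable kernels}

Let $\rho\notin L^1(\R^d)$ and assume \eqref{Zc}. If $E_\infty(U)<+\infty$, then $\omega_U(0)=0$ by Lemma \ref{subadditive}(ii). This means that $U$ does not depend on its second variable. Hence $f_{+\infty}=\HH[\bar f]$.

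The density $\bar f$ is continuous and satisfies \eqref{GC}; let $\bar E_\lambda$ be its cell energy. We claim that, for every $L$,
\begin{equation}\label{uniform}
\sup\bigl\{|E_{\lj}(u)-\bar E_{\lj}(u)|:u\in\PP_M,\ \Lip(u)\le L\bigr\}\to0 .
\end{equation}
Up to an error $C_L\|\rho-\kappa\|_*$, we may replace $\rho$ by a non-negative $\kappa\in C_c(\R^d)$. In \eqref{unfold} we then replace the argument of $\kappa$ by $(n-i)/\lj$, and the last argument of $f$ by $(u(n)-u(i))/\lj$. For each $i$ at most $C_\kappa\lj^d$ indices $n$ contribute. So the error is at most
\[
C_{L,\kappa}\Bigl(\sup_{|\xi-\xi'|\le\sqrt d/\lj}|\kappa(\xi)-\kappa(\xi')|+\int_{Q_1}\int_{Q_1}\osc_{R',\,2L\sqrt d/\lj}(s,t)\,ds\,dt\Bigr),
\]
with $R'$ depending only on $L$, $\kappa$, and $d$; this tends to $0$. The resulting sum depends on $f$ only through $\bar f$. The same steps apply to $\bar E_{\lj}$, which proves \eqref{uniform}.

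By Remark \ref{homogeneous}, $\inf_{\PP_M}\bar E_{\lj}=\HH[\bar f](M)$ for every $j$. Since $\ell(\xi)=|\xi|$, Lemma \ref{tame} provides equi-Lipschitz almost minimizers for $E_{\lj}$ and for $\bar E_{\lj}$. Using each family in \eqref{uniform}, we obtain $f_{\lj}(M)\to\HH[\bar f](M)$. This completes the proof of Proposition \ref{regimes}.

\section{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{compactness} and \ref{identification}, every subsequence has a further subsequence along which $f_{\lj}$ converges to a quasiconvex function $\psi$ and \eqref{limit} holds with $\f=\psi$. If $f_{\lj}\to\f$, all these functions $\psi$ equal $\f$, and \eqref{limit} follows from the Urysohn property of $\Gamma$-convergence. Conversely, if $\{F_j\}_j$ $\Gamma$-converges, the values of the limit on affine functions determine $\psi$, so the whole sequence $\{f_{\lj}\}_j$ converges. Statements (i)--(iii) now follow from Proposition \ref{regimes}.
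\end{proof}

Proposition \ref{regimes} also shows that $\lambda\mapsto f_\lambda(M)$ is continuous on $(0,+\infty]$ if $\rho\in L^1(\R^d)$ or \eqref{Zc} holds, and on $[0,+\infty]$ under \eqref{Zc} and \eqref{T}. For convex densities the formulas simplify.

\begin{corollary}\label{convex}
Let $f(x,y,\cdot)$ be convex for all $x,y$. Then $f_\lambda(M)=\inf_{\PP_M(1)}E_\lambda$ for $\lambda\in(0,+\infty)$, and
\begin{equation}\label{convexsuper}
f_{+\infty}(M)=\inf_{v\in L^p(Q_1;\R^m)}\int_{\R^d}\rho(\xi)\int_{Q_1}\int_{Q_1}f\bigl(s,t,M\xi+v(t)-v(s)\bigr)\,ds\,dt\,d\xi .
\end{equation}
Under \eqref{T},
\[
f_0(M)=\inf\Bigl\{\int_{\R^d}\rho(\xi)\int_{Q_1}g(x,(\nabla u)\xi)\,dx\,d\xi:u\in\PP_M(1)\cap W^{1,p}_{\rm loc}(\R^d;\R^m)\Bigr\}.
\]
Moreover, the following hold.
\begin{itemize}
\item[(i)] Under \eqref{H1} or \eqref{H2}, $f_{+\infty}=f_{\rm av}$.
\item[(ii)] Let $\rho\in L^1(\R^d)$, let $f$ be differentiable in $z$, and set $J(s,t):=\int_{\R^d}\rho(\xi)\nabla_zf(s,t,M\xi)\,d\xi$. Then $f_{+\infty}(M)=f_{\rm av}(M)$ if and only if $\int_{Q_1}(J(s,t)-J(t,s))\,dt=0$ for a.e.\ $s$.
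\item[(iii)] For every integrable $\rho$ there is a convex density with $f_{+\infty}\ne f_{\rm av}$.
\end{itemize}
\end{corollary}

\begin{proof}
By convexity, averaging $u\in\PP_M(k)$ over its translates by $I_k$ does not increase the energy, and it gives a function in $\PP_M(1)$. The same applies to $W_{\rm hom}$, because $g(x,\cdot)$ is convex for a.e.\ $x$ and $W(x,M)=\int\rho(\xi)g(x,M\xi)\,d\xi$ by Jensen's inequality. Formula \eqref{convexsuper} follows from Jensen's inequality with $v(s):=\langle V(\cdot,s)\rangle$.

Statement (i) is the result of \cite{Br}, and we argue as there. Under \eqref{H1} the functional in \eqref{convexsuper} is even and convex, so $v=0$ is a minimizer. Under \eqref{H2} it is finite only on constants.

In (ii), we have $|\nabla_zf|\le C(1+|z|^{p-1})$, so the functional in \eqref{convexsuper} has directional derivative $\int_{Q_1}\int_{Q_1}(J(t,s)-J(s,t))\cdot v(s)\,dt\,ds$ at $0$. By convexity, $0$ is a minimizer if and only if this vanishes for all $v$.

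For (iii), take $f=|z|^p+a(x)(z_1)_+^p$ with $a\ge0$ smooth, periodic, and non-constant. Then
\[
J(s,t)-J(t,s)=p\,(a(s)-a(t))\Bigl(\int_{\R^d}\rho(\xi)\,((M\xi)_1)_+^{p-1}\,d\xi\Bigr)e_1 .
\]
The integral is positive for a suitable $M$, and the condition in (ii) fails.
\end{proof}

\begin{remark}
We derive \eqref{model}. Let $f=a(x)|z|^2$, $\rho_0:=\int\rho<+\infty$, and $b:=\rho_0^{-1}\int\rho(\xi)M\xi\,d\xi$. In \eqref{convexsuper} we may assume $\int_{Q_1}v=0$. Expanding the square, the functional equals
\[
f_{\rm av}(M)-2\bar a\rho_0|b|^2+\rho_0\int_{Q_1}(a+\bar a)|v-b|^2\,ds .
\]
By the Cauchy--Schwarz inequality, the minimum of the last integral over functions with zero mean is $|b|^2$ times the harmonic mean of $a+\bar a$. This is \eqref{model}.
\end{remark}

\begin{remark}
Without convexity, \eqref{H1} no longer allows one to average the density first. Let $p=2$ and $m=1$, let $\rho$ be even and integrable, and let
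\[
f(x,y,z):=1+\bigl(|z|-|a(y)-a(x)|\bigr)^2
\]
with $a$ continuous, periodic, and non-constant. The choice $V(x,s)=a(s)$ gives $f_{+\infty}(0)=\int\rho$. On the other hand $\min\bar f>1$, so $\HH[\bar f](0)>\int\rho$.
\end{remark}

We end by showing that \eqref{T} and \eqref{Zc} cannot be removed from Theorem \ref{main}.

\begin{remark}\label{noT}
Let $f(x,y,z)=a(y-x)|z|^p$, where $a$ is periodic with values in $[1,3]$ and $a(\zeta)=2+\sin\log\log(1/|\zeta|)$ for small $\zeta\ne0$. By Jensen's inequality and dominated convergence, as $\lambda\to0$,
\[
f_\lambda(M)=\int_{\R^d}\rho(\xi)a(\lambda\xi)|M\xi|^p\,d\xi=\Bigl(2+\sin\log\log\frac1\lambda+o(1)\Bigr)\int_{\R^d}\rho(\xi)|M\xi|^p\,d\xi .
\]
Thus, for this convex density and any kernel, there are sequences with $\ej/\dej\to0$ along which $\{F_j\}_j$ has no $\Gamma$-limit.
\end{remark}

\begin{proposition}\label{noZ}
Let $d=m=1$ and $p=2$. There exist a non-integrable kernel and a Borel density, satisfying \eqref{rho}, \eqref{Per}, and \eqref{GC}, such that
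\[
\sup_{\lambda\in\N}f_\lambda(1)<\inf_{\lambda\in(0,+\infty)\setminus\N}f_\lambda(1).
\]
In particular, $\{F_j\}_j$ has no $\Gamma$-limit along suitable sequences with $\lj\to1$, or with $\lj\to+\infty$.
\end{proposition}

\begin{proof}
Let $N_n:=(n!)^2$, $S_n:=[1/N_n,(1+1/n)/N_n]$, and
\[
\rho:=\chi_{(-1,1)}+\sum_{n\ge1}\frac{N_n}{|S_n|}\chi_{S_n},\qquad u_0(x):=x+\sum_{n\ge1}\frac{\sin(2\pi N_nx)}{n!}.
\]
Then $\rho$ satisfies \eqref{rho} and is not integrable. For fixed $\lambda>0$ we have, uniformly in $x\in\R$ and $\xi\in S_n$,
\begin{equation}\label{lacunary}
n!\,\bigl(u_0(x+\lambda\xi)-u_0(x)\bigr)=2\sin(\pi\lambda)\cos(2\pi N_nx+\pi\lambda)+O(1/n).
\end{equation}
Indeed, the terms of index less than $n$ are estimated by their Lipschitz constants, whose sum is $O((n-1)!)$. Those of index greater than $n$ are estimated by their amplitudes, whose sum is $O(1/(n+1)!)$. Taking $\lambda=1$ in \eqref{lacunary}, we see that $B:=\int\rho(\xi)\|D^1_\xi u_0\|^2\,d\xi$ is finite.

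Fix $K>1$ with $K\int\rho(\xi)\xi^2\,d\xi>B$, and define
\[
f(x,y,z):=\begin{cases}z^2&\text{if }qz-(u_0(y)-u_0(x))\in\Z\text{ for some }q\in\N,\\Kz^2&\text{otherwise.}\end{cases}
\]
This Borel function satisfies \eqref{GC}, and \eqref{Per} because $u_0(x+1)=u_0(x)+1$. For $\lambda\in\N$, subadditivity gives $f_\lambda(1)\le E_\lambda(u_0)=\int\rho(\xi)\|D^\lambda_\xi u_0\|^2\,d\xi\le B$.

Let now $\lambda\notin\N$ and $u\in\PP_1$ with $E_\lambda(u)<+\infty$. We claim that, for each $q\in\N$, the function $qu/\lambda-u_0$ is not constant modulo $\Z$ on any bounded set $A$ of positive measure. Otherwise, for large $n$, for $\xi\in S_n$, and for $x\in A\cap(A-\lambda\xi)$,
\[
q|D^\lambda_\xi u(x)|\ge{\rm dist}\bigl(u_0(x+\lambda\xi)-u_0(x),\Z\bigr)=|u_0(x+\lambda\xi)-u_0(x)| .
\]
Since $|A\setminus(A-\lambda\xi)|\to0$ as $\xi\to0$, \eqref{lacunary} and the Riemann--Lebesgue lemma give
\[
\liminf_{n\to+\infty}\frac{N_n}{|S_n|}\int_{S_n}\int_A|D^\lambda_\xi u|^2\,dx\,d\xi\ge\frac{2\sin^2(\pi\lambda)}{q^2}|A|>0 .
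\]
Summing over $n$ contradicts $E_\lambda(u)<+\infty$, and the claim follows.

By the claim and Fubini's theorem, $f(x,x+\lambda\xi,D^\lambda_\xi u(x))=K|D^\lambda_\xi u(x)|^2$ for a.e.\ $(x,\xi)$. Jensen's inequality then yields $f_\lambda(1)\ge K\int\rho(\xi)\xi^2\,d\xi>B$. The last assertion follows from Theorem \ref{main} by alternating integer and non-integer values of $\lj$.
\end{proof}

\end{document}
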